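\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[A piecewise translation and Thiele's method]
{A piecewise translation and the quasi-periodicity of Thiele's election method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\TT{\widetilde{\mathbb T}}
\newcommand\GG{\mathbb G}
\newcommand\eps{\varepsilon}
\newcommand\gs{\sigma}
\newcommand\vn{\mathbf n}
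\newcommand\vm{\mathbf m}
\newcommand\vx{\mathbf x}
\newcommand\vy{\mathbf y}
\newcommand\vz{\mathbf z}
\newcommand\vt{\mathbf t}
\newcommand\vg{\mathbf g}
\newcommand\vu{\mathbf u}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\pP{\mathsf P}
\newcommand\pQ{\mathsf Q}
\newcommand\pX{\mathsf X}
\newcommand\pY{\mathsf Y}
\newcommand\pF{\mathsf F}
\newcommand\pL{\mathsf L}
\newcommand\dist{\operatorname{dist}}
\newcommand\runin[1]{\medskip\noindent\textbf{#1.}}
\newcommand\step[1]{\smallskip\noindent\emph{#1.}}

\begin{document}

\begin{abstract}
We consider piecewise translations of a Euclidean space whose translation
vectors are congruent modulo a lattice. Under a non-resonance condition, we
prove that the dynamics on the invariant set is a finite union of group
rotations, and that this description survives a class of time-dependent
perturbations. The result covers error diffusion on almost every simplex, acute
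or not. We apply it to Thiele's sequential election method, for which Janson and
\"Oberg proved that the proportions of seats converge and asked whether the
seats are awarded quasi-periodically. For any number $N\ge3$ of parties, the
answer is yes for almost all real votes, and also for a set of integer votes of
density one: all but $O(M^\eps)$ of the first $M$ seats are given by a coding of
a rotation by a partition into polytopes. The answer is not always yes. We
construct an election with 17 parties in which the proportions converge but,
however ties are broken, the seats of one party have no density along a certain
arithmetic progression. Finally, we give an explicit formula for the seats in
the three-party example for which the question was posed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sintro}\noindent
This paper concerns maps of a Euclidean space $E$ of the form
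\begin{equation}\label{T}
 T(y)=y+\alpha+\lambda(y),
\end{equation}
where $\alpha$ is a fixed vector and $\lambda$ is a function with values in a
lattice $L\subset E$, locally constant outside finitely many hyperplanes, the
\emph{walls}. Modulo $L$, the map $T$ is the rotation of the torus $E/L$ by
$\alpha$. We determine what more there typically is in the dynamics of $T$, and
we use this to answer a question by Janson and \"Oberg \cite{JO} on an election
method.

The main example of \eqref{T} is error diffusion with constant input on a
simplex. Its torus factor was introduced by Adler, Nowicki, \'Swirszcz and
Tresser \cite{ANST}. Together with Winograd, they proved that if the simplex is
acute and the rotation is ergodic, then the orbits are absorbed by a fundamental
domain of $L$, on which $T$ is a copy of the rotation \cite{ANSTW}. The regular
simplex gives Frege's election method, recently analysed in detail by Conze,
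Janson and \"Oberg \cite{CJO}; see also \cite{BCCSY} for a related rule by
Tijdeman. Without acuteness, Volk \cite{Volk} showed that the invariant set
covers the torus a constant number $\ell$ of times, as G\"unt\"urk and Thao
\cite{GT} had done for sigma-delta modulators. This makes $T$ a skew product
over the rotation, with permutations of $\ell$ points in the fibres. Such skew
products can be far from rotations; they include the minimal non-ergodic
examples by Veech \cite{Veech}.

Section~\ref{Sbasic} contains the definitions and the known facts that we need.
In Section~\ref{Scover} we show that if no wall is carried to a wall by a
non-zero element of $L+\Z\alpha$, then the skew product is a lift of the
rotation to an unbranched covering of the torus. Hence it is a finite union of
group rotations, whatever the value of $\ell$. The idea is that crossing a
discontinuity affects only one of the $\ell$ sheets, while two permutations
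cannot differ in exactly one place. In Section~\ref{Spert} we extend the
description to sequences that follow $T$ only approximately.

\runin{An election method}
Thiele's method \cite{Thiele}, today also called sequential proportional
approval voting, dates from 1895; see \cite{J16} for its history. We use the
party version from \cite{JO}. There are $N$ parties, and $v_\gs\ge0$ votes are
cast for each non-empty set $\gs$ of parties. For a vector $\vy\in\R^N$, write
$y_\gs:=\sum_{i\in\gs}y_i$ and $\Sigma\vy:=\sum_iy_i$. If the first $n$ seats
have been distributed as $\vn(n)=(n_1,\dots,n_N)$, then the next one goes to a
party with the largest \emph{reduced vote}
\begin{equation}\label{W}
 W_i:=\sum_{\gs\ni i}\frac{v_\gs}{1+n_\gs}.
\end{equation}
Ties may be broken in any way. We assume that
\begin{equation}\label{single}
 v_{\{i\}}>0,\qquad i=1,\dots,N.
\end{equation}
Janson and \"Oberg \cite[Theorem 12.3]{JO} proved that then $\vn(n)/n\to\vx$,
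where $\vx$ is the unique positive vector with $\Sigma\vx=1$ and
\begin{equation}\label{crit}
 \sum_{\gs\ni i}\frac{v_\gs}{x_\gs}=v^*:=\sum_\gs v_\gs,\qquad i=1,\dots,N.
\end{equation}

They also proved that the rival method by Phragm\'en, with two parties, is
eventually periodic for almost all votes. Thiele's method is different, since
$\vx$ can be irrational even for integer votes. They left open whether it is
quasi-periodic instead \cite[Section 1 and Problem 12.12]{JO}.

We give the term a precise meaning. Let
$\GG:=\{\vt\in\R^N:\Sigma\vt\in\Z\}$. A \emph{rounding rule} of period $q\ge1$
is a map $R:\GG\to\Z^N$ such that $R(\vt)-\vt$ is bounded and $q\Z^N$-periodic,
and every level set of $R$ is a finite union of sets defined by finitely many
strict or weak linear inequalities. We call the outcome of the election
\emph{quasi-periodic} if there is a rounding rule $R$ such that, for every
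$\eps>0$,
\begin{equation}\label{QP}
 \#\{n\le M:\vn(n)\ne R(n\vx)\}=O(M^\eps).
\end{equation}
With $O(M^\eps)$ exceptions, the winner of seat $n+1$ is then determined by the
position of $n\vx$ in a fixed finite polyhedral partition of the compact group
$\GG/q\Z^N$. The following is our main result; it is proved in Sections
\ref{Sthiele} and \ref{Stypical}.

\begin{theorem}\label{Tmain}
Consider the party version of Thiele's method with $N\ge3$ parties, with ties
broken arbitrarily. Let $\Pi$ be a family of non-empty sets of parties that
contains all sets of size one or two (for example, all non-empty sets).
\begin{enumerate}
\item For all votes satisfying \eqref{single}, $\vn(n)=n\vx+O(1)$.
\item The outcome is quasi-periodic for Lebesgue almost all votes
$(v_\gs)\in(0,\infty)^\Pi$.
\item The outcome is quasi-periodic for all integer votes
$(v_\gs)\in\{1,\dots,B\}^\Pi$, except for a proportion $O(B^{-1/2}\log B)$ of
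them.
\end{enumerate}
\end{theorem}

In (ii) and (iii), sets outside $\Pi$ get no votes. For algebraic votes,
Theorem~\ref{Talg} gives an explicit sufficient condition, with no assumption on
which larger ballots occur.

The connection with \eqref{T} is that, for large $n$, the deviation
$\vn(n)-n\vx$ follows error diffusion on a simplex. There are two obstacles. The
simplex need not be acute when $N\ge4$ (Remark~\ref{Racute}). Moreover, at time
$n$ the walls are displaced by $O(1/n)$, which is not summable, so we have to
allow for infinitely many departures from the limiting system. The next theorem,
proved in Section~\ref{Scounter}, shows that for special votes these departures
destroy quasi-periodicity.

\begin{theorem}\label{Tcounter}
There is an election with $17$ parties and votes in $\Q(\sqrt2)$ satisfying
\eqref{single}, and a party $\pP_1$, such that, however ties are broken, the set
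of $k$ for which seat number $26k+3$ goes to $\pP_1$ has no asymptotic density.
\end{theorem}

By Weyl's equidistribution theorem, such densities exist for a quasi-periodic
outcome, even if $O(M^\eps)$ in \eqref{QP} is weakened to $o(M)$. Hence an
exceptional set of votes is unavoidable.

In Section~\ref{Sexamples} we show that $\vn(n)-n\vx$ typically has a uniform
limit distribution, and we solve the particular example in
\cite[Problem 12.12]{JO} explicitly. Our methods leave the following open.

\begin{problem}
Does Theorem~\ref{Tmain}(ii) hold for every family $\Pi$ containing the
singletons? Can one take $q=1$ in Theorem~\ref{Tmain}? Is there an example as in
Theorem~\ref{Tcounter} with integer votes?
\end{problem}

\section{Notation and some basic properties}\label{Sbasic}\noindent
Let $E$ be a Euclidean space of dimension $d\ge1$, let $T$ be as in \eqref{T},
and put $\Gamma:=L+\Z\alpha$. Let $p:E\to\T:=E/L$ be the projection; we let $E$
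act on $\T$ by translations. We leave $T$ undefined on the walls.

A point $y$ is \emph{regular} if $y+\Gamma$ meets no wall. Almost every point is
regular, and all iterates of a regular point are defined and regular. The set of
regular points in $K\subseteq E$ is denoted by $K^*$. We also call $p(y)$, and
the points above it in any covering of $\T$, regular when $y$ is.

\subsection{The assumptions}
We use three conditions.
\begin{itemize}
\item[(A1)] $\Gamma$ is dense in $E$.
\item[(A2)] If $W,W'$ are walls (possibly equal), $\gamma\in\Gamma$ and
$W+\gamma=W'$, then $\gamma=0$.
\item[(A3)] $K$ is a finite union of compact convex polytopes, with non-empty
interior, and $T(K^*)\subseteq K$.
\end{itemize}
Condition (A1) says that the rotation is minimal. It implies that $\alpha$ has
infinite order modulo $L$. By compactness, it also gives \emph{bounded return
times}: for every non-empty open $U\subseteq\T$ there is an $m$ such that any
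$m$ consecutive terms of any sequence $\theta+n\alpha$ include one in $U$.

\subsection{The invariant set}
Define $\Lambda:=\bigcap_{n\ge0}T^n(K^*)$. The next lemma is essentially due to
Volk \cite{Volk}, see also \cite{GT}; we include a short proof of the version
that we use.

\begin{lemma}\label{Lfinite}
Assume \textup{(A1)} and \textup{(A3)}. There are integers $n_0,\ell\ge1$ such
that $\Lambda=T^{n_0}(K^*)$ and $\Lambda$ has exactly $\ell$ points above each
regular point of $\T$. Moreover, $T:\Lambda\to\Lambda$ is a bijection, and
$\Lambda=P^*$ for a finite union $P$ of compact convex polytopes.
\end{lemma}

\begin{proof}
For regular $\theta\in\T$, let $K_\theta:=K\cap p^{-1}(\theta)$. This set is
finite, and $T(K_\theta)\subseteq K_{\theta+\alpha}$. It is non-empty, because
$\theta-n\alpha\in p(K)$ for some $n\ge0$. Let $\ell$ be the minimum of
$\#T^n(K_\theta)$ over all $n$ and all regular $\theta$, attained at
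$(n_1,\theta_1)$, say.

If $h$ is small and $\theta_1+h$ is regular, then
$K_{\theta_1+h}\subseteq K_{\theta_1}+h$ since $K$ is compact, and
$T^{n_1}(y+h)=T^{n_1}y+h$ for $y\in K_{\theta_1}$. Thus
$\#T^{n_1}(K_\theta)=\ell$ for all regular $\theta$ in a neighbourhood of
$\theta_1$. By the bounded return times, there is an $n_0$ such that
$\#T^n(K_\theta)=\ell$ for all regular $\theta$ and all $n\ge n_0$.

The part of $T^n(K^*)$ above $\theta$ is $T^n(K_{\theta-n\alpha})$. These sets
decrease with $n$ and have $\ell$ elements for $n\ge n_0$. Hence
$\Lambda=T^{n_0}(K^*)=T(\Lambda)$, and $T$ maps each fibre of $\Lambda$
bijectively to the next. Finally, finitely many $\Gamma$-translates of walls cut
$K$ into polytopes on whose regular points $T^{n_0}$ is a translation by an
element of $\Gamma$. This gives $P$.
\end{proof}

\subsection{Greedy maps}\label{SSgreedy}
Let $b_1,\dots,b_{d+1}$ span $E$, and suppose that $\sum_ix_ib_i=0$, where
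$x_i>0$ and $\sum_ix_i=1$. Given constants $c_i$, let
\begin{equation}\label{greedy}
 f_i(y):=\langle y,b_i\rangle+c_i,\qquad
 T(y):=y+b_i\quad\text{when } f_i(y)=\min_jf_j(y).
\end{equation}
This is of the form \eqref{T}, with $\alpha=b_1$, the lattice $L$ generated by
the differences $b_i-b_j$, and the walls $\{f_i=f_j\}$. A change of the $c_i$
amounts to a translation of $E$, and $c_i=\|b_i\|^2/2$ gives error diffusion on
the simplex with vertices $-b_i$ and input $0$.

By Kronecker's theorem, (A1) holds if and only if the $x_i$ are linearly
independent over $\Q$. No two walls are parallel, so (A2) says that
\begin{equation}\label{A2greedy}
 \langle\gamma,b_i-b_j\rangle\ne0,\qquad \gamma\in\Gamma\setminus\{0\},\ i\ne j.
\end{equation}
Since $\Gamma=\sum_i\Z b_i$, both conditions hold outside the zero sets of
countably many non-zero polynomials in $(b_i)$, and thus for almost every
simplex. Condition (A3) can always be satisfied, by the following standard
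estimate.

\begin{lemma}\label{Ldrift}
There is a $c>0$ such that, for all large $\rho$, if $\|y\|\le\rho$ and
$f_i(y)\le\min_jf_j(y)+c(1+\|y\|)$, then $\|y+b_i\|\le\rho-c/2$. In particular,
every ball is contained in a polytope $K$ satisfying \textup{(A3)}.
\end{lemma}

\begin{proof}
The origin is interior to the convex hull of the $b_j$, so
$\min_j\langle y,b_j\rangle\le-2c\|y\|$ for some $c>0$. The assumption then
gives $\|y+b_i\|^2\le\|y\|^2-2c\|y\|+C$, which is at most $(\rho-c/2)^2$ for
large $\rho$. For $K$, take a convex polytope between the balls of radii
$\rho-c/2$ and $\rho$.
\end{proof}

\section{The dynamics on the invariant set}\label{Scover}\noindent
In this section and the next we assume (A1)--(A3).

Choose an open ball $U\subset\T$ that is disjoint from the closed nowhere dense
set $p(\partial P)$, with radius less than a quarter of the length of any
non-zero vector in $L$. Each of the balls that make up $p^{-1}(U)$ is either
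contained in $P$ or disjoint from it. By Lemma~\ref{Lfinite}, exactly $\ell$ of
them are contained in $P$; call these $U_1,\dots,U_\ell$.

Let $n\ge1$. If $\theta$ is regular and $\theta,\theta+n\alpha\in U$, then $T^n$
maps the point of $U_j$ above $\theta$ into $U_{\tau(j)}$, for some permutation
$\tau=\tau_n(\theta)$ of $\{1,\dots,\ell\}$.

\begin{lemma}\label{Lperm}
The permutation $\tau_n(\theta)$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Write $U_j=U_1+\lambda_j$ with $\lambda_j\in L$, and let
$D:=\{y\in U_1:p(y)+n\alpha\in U\}$. By the choice of the radius, $D$ is the
intersection of two balls, and thus convex. For $y\in D^*$, let
\[
 \gamma_{j,t}(y):=T^t(y+\lambda_j)-y\in t\alpha+L,
 \qquad 1\le j\le\ell,\quad 0\le t\le n.
\]
These vectors take finitely many values $\gamma$. The hyperplanes $W-\gamma$,
with $W$ a wall and $\gamma$ one of these values, cut $D$ into finitely many
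open convex cells, which together contain $D^*$. By induction on $t$, each
$\gamma_{j,t}$ is constant on the regular points of a cell. Furthermore,
$\gamma_{j,n}(y)$ determines $\tau_n(p(y))(j)$, because the connected set
$D+\gamma_{j,n}(y)$ lies in a single ball above $U$.

It therefore suffices to compare regular points $y,y'$ in two cells that are
separated by only one of the hyperplanes, say $H$. Suppose that
$\gamma_{j,n}(y)\ne\gamma_{j,n}(y')$. Then there is a $t<n$ with
$\gamma_{j,t}(y)=\gamma_{j,t}(y')=:\gamma$ and
$\gamma_{j,t+1}(y)\ne\gamma_{j,t+1}(y')$. Some wall $W$ must separate $y+\gamma$
from $y'+\gamma$, and hence $W=H+\gamma$.

By (A2), at most one $\gamma\in\Gamma$ makes $H+\gamma$ a wall. This $\gamma$
determines $t$, since $\alpha$ has infinite order modulo $L$. It then determines
$j$, since $T^t(y+\lambda_j)=y+\gamma$ and $T$ is injective on $\Lambda$.
Consequently, the permutations $\tau_n(p(y))$ and $\tau_n(p(y'))$ agree at all
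points with at most one exception, and so they are equal.
\end{proof}

If $\TT\to\T$ is a covering, then $E$ acts on $\TT$ by lifting of paths; we
write this action as $\xi\mapsto\xi+h$. It commutes with every lift of a
rotation. We denote the covering map too by $p$.

\begin{theorem}\label{Tcover}
Assume \textup{(A1)--(A3)}. There are an $\ell$-sheeted covering $\TT$ of $\T$,
not necessarily connected, a homeomorphism $S$ of $\TT$ that lifts the rotation
by $\alpha$, and a bijection $\Phi$ from the regular points of $\TT$ to
$\Lambda$, with the following properties.
\begin{enumerate}
\item $p\circ\Phi=p$ and $\Phi\circ S=T\circ\Phi$.
\item With $q:=\ell!$, we have $S^{qn}\xi=\xi+q\gamma$ for all $\xi\in\TT$,
$n\in\Z$ and $\gamma\in n\alpha+L$.
\item For a suitable $m$, let $Z$ be the union of the sets $p(W\cap K)+k\alpha$
over all walls $W$ and $0\le k\le m$. Then $\Phi$ extends to all points above
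$\T\setminus Z$, and $\Phi(\xi+h)=\Phi(\xi)+h$ when $\|h\|<\dist(p(\xi),Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The balls $U+k\alpha$, $k\in\Z$, cover $\T$. If $y\in\Lambda$ lies above
$U+k\alpha$, define the label $j_k(y)$ by $T^{-k}y\in U_{j_k(y)}$, where the
inverse is taken in $\Lambda$. Above the intersection of $U+k\alpha$ and
$U+k'\alpha$, with $k>k'$, we have $j_{k'}=\tau_{k-k'}\circ j_k$. These
transition permutations are constant by Lemma~\ref{Lperm}. They satisfy the
cocycle relation, since every non-empty triple intersection contains regular
points. We may thus use them to glue the sets
$(U+k\alpha)\times\{1,\dots,\ell\}$ to a covering $\TT$. Denote the points of
the $k$th set by $[\theta,j]_k$, and define
\begin{equation}\label{Phi}
 S[\theta,j]_k:=[\theta+\alpha,j]_{k+1},\qquad
 \Phi^{-1}(y):=[p(y),j_k(y)]_k.
\end{equation}
The map $S$ is well defined because the transitions depend only on $k-k'$. Since
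$j_{k+1}(Ty)=j_k(y)$, (i) holds.

For (ii), the map $\xi\mapsto S^n\xi-\gamma$ permutes each fibre, so its $q$th
power is the identity.

For (iii), choose $m$ such that the balls $U+k\alpha$, $0\le k\le m$, cover
$\T$. For these $k$ we have $\Phi[\theta,j]_k=T^ky$, where
$y\in U_j\subseteq K$ is the point above $\theta-k\alpha$. If $\theta\notin Z$,
then, by induction, $y,Ty,\dots,T^{k-1}y$ lie in $K$ and on no wall. Hence $T^k$
is defined and equal to a translation near $y$. This extends $\Phi$, and the
extensions from different charts agree because the regular points are dense. The
formula in (iii) holds for small $h$, and thus along every segment that avoids
$p^{-1}(Z)$.
\end{proof}

\begin{corollary}\label{Cspec}
The set $\Lambda$ splits into finitely many invariant sets, each consisting of
the regular points of a finite union of polytopes. On each of them, $T$ with
Lebesgue measure is isomorphic to an ergodic rotation of a compact abelian
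group, and every orbit is equidistributed. In particular, $T|_\Lambda$ has pure
point spectrum.
\end{corollary}

\begin{proof}
The group $E\times\Z$ acts on $\TT$ by $(h,n)\xi:=S^n\xi+h$. Its orbits are
unions of components of $\TT$, so they are finitely many and compact. Each of
them is a quotient group of $E\times\Z$ on which $S$ is a rotation. By
Theorem~\ref{Tcover}(ii) and the density of $q\Gamma$, this rotation is minimal,
and thus uniquely ergodic. Finally, $\Phi$ is a bijection that is a translation
on each of finitely many polyhedral pieces.
\end{proof}

By Section~\ref{SSgreedy}, this applies to error diffusion on almost every
simplex in every dimension.

\begin{remark}
Condition (A2) cannot be omitted. The two-point extension of a circle rotation
in which the sheets are exchanged above an interval is of the form \eqref{T},
with $L=\Z$ and $K=[0,2]$. Veech \cite{Veech} showed that it can be minimal
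without being ergodic, which is incompatible with Corollary~\ref{Cspec}. Here
the two sheets have discontinuities above the same points.
\end{remark}

\section{Perturbed orbits}\label{Spert}\noindent
We call a sequence $(y_n)_0^\infty$ in $E$ a \emph{perturbed orbit} if
$y_{n+1}-y_n\in\alpha+L$ for all $n$, and if for every fixed $m$ there are
vectors $h_n=O(1/n)$ such that, for all large $n$, the points
\[
 y_{n-m}+h_n,\ y_{n-m+1}+h_n,\ \dots,\ y_{n+1}+h_n
\]
lie in $K^*$ and are consecutive points of an orbit of $T$. Such a sequence may
take the wrong side of a wall infinitely often. We show that it nevertheless
ends up following one orbit of $S$.

\begin{theorem}\label{Tpert}
For every perturbed orbit there are a point $\xi\in\TT$ above $p(y_0)$ and a
constant $C$ such that $y_n=\Phi(S^n\xi)$ for all large $n$ with
$\dist(p(y_n),Z)>C/n$.
\end{theorem}

\begin{proof}
Let $U'$ be the ball with the same centre as $U$ and half the radius. Choose
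$m_0$ such that any $m_0$ consecutive terms of $(p(y_n))$ include one in $U'$,
and use the definition with $m=n_0+m_0$. For large $n$, Lemma~\ref{Lfinite}
shows that $y_s+h_n\in\Lambda$ for $n-m_0\le s\le n+1$. By
Theorem~\ref{Tcover}(i), the point
\[
 \xi_n:=S^{-s}\bigl(\Phi^{-1}(y_s+h_n)-h_n\bigr)
\]
is the same for all these $s$. It lies above $p(y_0)$.

Choose $s$ with $n-m_0<s\le n$ and $p(y_s)\in U'$. For large $n$, the points
$y_s$, $y_s+h_n$ and $y_s+h_{n+1}$ lie in the same ball above $U$. This ball
meets $\Lambda$, so it is one of the $U_j$. By \eqref{Phi} with $k=0$, both
$\xi_n$ and $\xi_{n+1}$ equal $S^{-s}[p(y_s),j]_0$. Hence $\xi_n$ is eventually
equal to a fixed $\xi$, and then $y_n+h_n=\Phi(S^n\xi+h_n)$. The result follows
by Theorem~\ref{Tcover}(iii).
\end{proof}

\section{Thiele's method as a dynamical system}\label{Sthiele}

\subsection{The limiting map}
Fix votes satisfying \eqref{single}, and let
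\begin{equation}\label{G}
 w_\gs:=\frac{v_\gs}{x_\gs^2},\qquad G_{ij}:=\sum_{\gs\ni i,j}w_\gs.
\end{equation}
The matrix $G$ is positive definite, since
$\vy\cdot G\vy=\sum_\gs w_\gs y_\gs^2$, and \eqref{crit} says that
$G\vx=v^*(1,\dots,1)$. Let $E:=\{\vy\in\R^N:\Sigma\vy=0\}$, with the inner
product $\langle\vy,\vz\rangle:=\vy\cdot G\vz$. With $e_i$ the unit vectors, put
\[
 b_i:=e_i-\vx,\qquad
 f_i(\vy):=\sum_{\gs\ni i}w_\gs(y_\gs+1)=(G\vy)_i+G_{ii}\quad(\vy\in\R^N).
\]
For $\vy\in E$ we have $f_i(\vy)=\langle\vy,b_i\rangle+G_{ii}$, so
\eqref{greedy} defines a greedy map $T$ of $E$. It has $L=E\cap\Z^N$,
$\alpha=e_1-\vx$ and $\Gamma=\{\vz-(\Sigma\vz)\vx:\vz\in\Z^N\}$.

Let $\vy_n:=\vn(n)-n\vx\in E$. If seat $n+1$ goes to party $i$, then
$\vy_{n+1}=\vy_n+b_i$.

\begin{proof}[Proof of Theorem~\ref{Tmain}\textup{(i)}]
By the convergence theorem of Janson and \"Oberg, $\vy_n=o(n)$. Expanding each
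term of \eqref{W} around $nx_\gs$, and using \eqref{crit}, we get
\begin{equation}\label{expand}
 n^2W_i=nv^*-f_i(\vy_n)+O\bigl((1+\|\vy_n\|)^2/n\bigr).
\end{equation}
The error is $o(1+\|\vy_n\|)$. Hence, from some time on, the elected party
satisfies the inequality for $f_i$ in Lemma~\ref{Ldrift}, and $\vy_n$ can no
longer leave a large ball.
\end{proof}

\subsection{A criterion for quasi-periodicity}
For $i\ne j$, let
\[
 \vg_{ij}:=G(e_i-e_j),\qquad
 \delta_{ij}(\vy):=f_i(\vy)-f_j(\vy)=\vg_{ij}\cdot\vy+G_{ii}-G_{jj}.
\]
Since $\vg_{ij}\cdot\vx=0$, we have $\delta_{ij}(\vy_n)=\delta_{ij}(\vn(n))$.

We say that the votes are \emph{non-resonant} if each of the vectors $\vx$ and
$\vg_{ij}$, $i\ne j$, has coordinates that are linearly independent over $\Q$.
Then (A1) holds. So does (A2), by \eqref{A2greedy}, because
$\langle\gamma,b_i-b_j\rangle=\vg_{ij}\cdot\vz$ for
$\gamma=\vz-(\Sigma\vz)\vx$.

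For $C>0$, define the set of \emph{near ties} between $i$ and $j$ by
\[
 \cN_{ij}(C):=\bigl\{\vm\in\Z^N:\ \Sigma\vm\ge1,\
 \|\vm-(\Sigma\vm)\vx\|\le C,\ |\delta_{ij}(\vm)|\le C/\Sigma\vm\bigr\}.
\]
We say that the votes are \emph{Diophantine} if the following hold for all $C$.
\begin{itemize}
\item[(D1)] If $\{i,j\}\ne\{k,l\}$ and $\vz\in\Z^N$, then
$\cN_{ij}(C)\cap(\cN_{kl}(C)-\vz)$ is finite.
\item[(D2)] $\#\{\vm\in\cN_{ij}(C):\Sigma\vm\le M\}=O(M^\eps)$ for all $i\ne j$
and $\eps>0$.
\end{itemize}
For non-resonant votes, the set in (D1) is finite also when $\{i,j\}=\{k,l\}$
and $\vz\ne0$, since
$\delta_{ij}(\vm+\vz)-\delta_{ij}(\vm)=\vg_{ij}\cdot\vz\ne0$.

\begin{theorem}\label{Tcrit}
If the votes satisfy \eqref{single} and are non-resonant and Diophantine, then
the outcome is quasi-periodic, however ties are broken.
\end{theorem}

\begin{proof}
Choose $K$ as in Lemma~\ref{Ldrift}, containing all points within distance $1$
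of the bounded sequence $(\vy_n)$.

\step{Step 1: $(\vy_n)$ is a perturbed orbit}
Fix $m$, and consider the times $s$ with $n-m\le s\le n$. Let $i_s$ be the party
that gets seat $s+1$. By \eqref{expand}, there is a $C_0>0$ such that
\[
 \delta_{ji_s}(\vy_s)\ge-C_0/n,\qquad j\ne i_s.
\]
Choose $C_1$ such that any one of the functions $\delta_{ij}$ can be increased
by $2C_0/n$ by a translation in $E$ of length less than $C_1/n$. Then choose
$C_2$ such that a translation of length less than $C_1/n$ changes each of them
by less than $C_2/n$.

For large $n$, at most one pair $(s,j)$ has $\delta_{ji_s}(\vy_s)\le C_2/n$.
Indeed, two such pairs $(s,j)$ and $(s',j')$ would give near ties $\vn(s)$ and
$\vn(s')$ whose difference $\vz$ lies in a fixed finite set, with either
$\vz\ne0$ or $\{j,i_s\}\ne\{j',i_{s'}\}$. By (D1) and the comment after it, this
happens for finitely many $n$ only.

Take $h_n$ of length less than $C_1/n$ such that $\vy_n+h_n$ is regular and
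$\delta_{ji_s}(\vy_s+h_n)>0$ for the exceptional pair, if there is one. The same
inequality holds for all other pairs by the choice of $C_2$. Thus
$T(\vy_s+h_n)=\vy_{s+1}+h_n$ for $n-m\le s\le n$, as required.

\step{Step 2: the exceptional times}
Theorem~\ref{Tpert} gives a point $\xi$ above $0$ such that
\begin{equation}\label{yPhi}
 \vy_n=\Phi(S^n\xi)
\end{equation}
for all large $n$, unless $\dist(p(n\alpha),Z)\le C/n$. In the latter case, the
definition of $Z$ gives a bounded $k\ge0$ and a point of $(n-k)\alpha+L$ within
distance $C/n$ of $W\cap K$, for some wall $W=\{\delta_{ij}=0\}$. This point is
$\vm-(n-k)\vx$ for some $\vm\in\Z^N$ with $\Sigma\vm=n-k$, and then
$\vm\in\cN_{ij}(C')$ for a constant $C'$. By (D2), \eqref{yPhi} fails for only
$O(M^\eps)$ values $n\le M$.

\step{Step 3: the rounding rule}
For $\vt\in\GG$, write $n=\Sigma\vt$. The point $S^n\xi+(n\vx-\vt)$ lies above
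$p(ne_1-\vt)$. If $p(ne_1-\vt)\notin Z$, let
\[
 R(\vt):=\vt+\Phi\bigl(S^n\xi+(n\vx-\vt)\bigr)\in ne_1+L\subset\Z^N.
\]
The remaining $\vt$ form a $\Z^N$-periodic, locally finite union of polytopes;
there we define $R$ by rounding each coordinate down. Off this set, $R$ is
locally constant by Theorem~\ref{Tcover}(iii). The function $R(\vt)-\vt$ is
bounded, and it is $q\Z^N$-periodic by Theorem~\ref{Tcover}(ii), applied with
$\gamma=\vz-(\Sigma\vz)\vx$. Thus $R$ is a rounding rule. Outside the
exceptional times in Step 2, \eqref{yPhi} says that $\vn(n)=R(n\vx)$.
\end{proof}

\section{Typical votes}\label{Stypical}\noindent
We now verify the hypotheses of Theorem~\ref{Tcrit}. Let $N\ge3$ and let $\Pi$
be as in Theorem~\ref{Tmain}. We regard $\vx$ and $\vg_{ij}$ as functions of
$v=(v_\gs)\in(0,\infty)^\Pi$. They are real analytic, by the implicit function
theorem.

The equations \eqref{crit} can be solved for the individual votes:
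\begin{equation}\label{param}
 v_{\{i\}}=x_i\Bigl(v^*-\sum_{\gs\ni i,\ |\gs|\ge2}\frac{v_\gs}{x_\gs}\Bigr).
\end{equation}
Here we may take $v^*$, the $v_\gs$ with $|\gs|\ge2$, and $\vx$ with
$\Sigma\vx=1$ as $|\Pi|$ independent variables; summing \eqref{param} gives back
$v^*=\sum_\gs v_\gs$. This is a rational parametrization of all solutions
$(v,\vx)$ of \eqref{crit} with $\Sigma\vx=1$, positive or not. Restricted to the
positive solutions, it gives a smooth system of coordinates on $(0,\infty)^\Pi$.
It follows in particular that the functions $x_i$ are algebraic over $\Q(v)$.

\subsection{Non-resonance}
We use also the non-positive solutions of \eqref{crit}. They are critical points
of $\psi:=\sum_\gs v_\gs\log|x_\gs|$, and it is well known that such a function
has one critical point in each bounded chamber of its hyperplane arrangement;
cf.\ Varchenko \cite{Var}.

\begin{lemma}\label{Lindep}
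Let $\vu$ be $\vx$ or one of the $\vg_{ij}$. Then the coordinates of $\vu$ are
linearly independent over the field $\R(v)$ of rational functions.
\end{lemma}

\begin{proof}
Suppose that $\vz(v)\cdot\vu=0$ for a vector $\vz(v)$ of polynomials. In the
variables of \eqref{param}, this is a rational identity valid on an open set.
Hence it holds for every solution $(v,\vx)$ of \eqref{crit}, with $G$ defined by
\eqref{G}. It thus suffices to show that, for $v$ in some open set, the values
of $\vu$ at the different solutions $\vx$ span $\R^N$; for then $\vz$ vanishes
on that set, and so identically.

Let $C_0$ be the open simplex, and for $1\le k\le N$ let
\[
 C_k:=\{\vx:\ \Sigma\vx=1,\ x_k<0,\ r_l:=x_k+x_l>0\text{ for }l\ne k\}.
\]
Since $-x_k=(1-\sum_lr_l)/(N-2)$, this is an open simplex with coordinates
$r_l$. No $x_\gs$ vanishes on $C_k$. If the votes for sets of size one and two
are positive and the others are non-negative, then $\psi$ has negative definite
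Hessian on $C_k$ and tends to $-\infty$ at its boundary. Hence \eqref{crit} has
one solution $\vx^{(k)}\in C_k$, which depends continuously on $v$. By this
continuity, it is enough to find one such $v$ for which the values of $\vu$ at
$\vx^{(0)},\dots,\vx^{(N)}$ span $\R^N$.

Take $v_{\{l\}}=a_l$, where the $a_l$ are distinct, have sum $1$, and are so
close to $1/N$ that $\mu_l:=1-(N-2)a_l>0$. Give $\eta$ votes to each pair and
none to larger sets, and let $\eta\to0$. Then $\vx^{(0)}\to(a_l)_l$. For
$k\ge1$, the concave function $\sum_la_l\log|x_l|$ on $C_k$ has the partial
derivatives $-\mu_l<0$ with respect to $r_l$ at the vertex $r=0$, so this vertex
is its unique maximum point. The remaining part of $\psi$ is $\eta$ times a
function that is bounded above. Hence $\vx^{(k)}$ tends to the vertex:
\[
 \vx^{(k)}\to\bigl((1,\dots,1)-2e_k\bigr)/(N-2).
\]
These $N$ limits span $\R^N$, which settles the case $\vu=\vx$.

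The equation $\partial\psi/\partial r_l=0$ now gives $\eta/r_l\to\mu_l$. Thus, at
$\vx^{(k)}$, we have $\eta w_{\{k,l\}}\to\mu_l^2$, while $\eta w_\gs\to0$ for
all other $\gs$. Consequently,
\begin{align*}
 \eta\vg_{ij}&\to\mu_i^2(e_k+e_i)-\mu_j^2(e_k+e_j)
   &&\text{at }\vx^{(k)},\ k\ne0,i,j,\\
 \eta\vg_{ij}&\to\textstyle\sum_{l\ne i,j}\mu_l^2(e_i+e_l)
   &&\text{at }\vx^{(i)},\\
 \vg_{ij}&\to e_i/a_i-e_j/a_j&&\text{at }\vx^{(0)}.
\end{align*}
Let $\vz$ be orthogonal to these $N$ limits. Since $\mu_i\ne\mu_j$, the first
line shows that the $z_k$, $k\ne i,j$, are all equal. By the second line, their
common value is $-z_i$. The first line then gives $z_j=z_i$, and the third gives
$z_i=0$. Hence the limits span $\R^N$, and any small $\eta$ will do.
\end{proof}

We use Hilbert's irreducibility theorem in the following form, due to Cohen; see
\cite[Sections 3.3--3.4]{Serre}. If $Q(v,t)\in\Q[v_1,\dots,v_m,t]$ is
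irreducible and of positive degree in $t$, then $Q(v,t)$ is irreducible in
$\Q[t]$ for all but $O(B^{m-1/2}\log B)$ of the points $v\in\{1,\dots,B\}^m$.

\begin{lemma}\label{LNR}
Almost every $v\in(0,\infty)^\Pi$ is non-resonant. So are all
$v\in\{1,\dots,B\}^\Pi$, except for a proportion $O(B^{-1/2}\log B)$.
\end{lemma}

\begin{proof}
Let $\vu$ be as in Lemma~\ref{Lindep}. For each non-zero $\vz\in\Z^N$, the
analytic function $\vz\cdot\vu$ is not identically zero, so it vanishes on a
null set only. This proves the first claim.

The field $\Q(v)(x_1,\dots,x_N)$ is generated over $\Q(v)$ by some integer
linear combination $\vartheta$ of the $x_i$. Let $Q(v,t)$ be its irreducible
polynomial, of degree $D$ in $t$, and write
$u_l=\sum_{k<D}a_{lk}(v)\vartheta^k$ with $a_{lk}\in\Q(v)$. By
Lemma~\ref{Lindep}, the matrix $(a_{lk})$ has a non-zero $N\times N$ minor.
Discard the integer points $v$ where this minor, a denominator of some $a_{lk}$,
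or the leading coefficient of $Q$ vanishes; their proportion is $O(1/B)$.
Discard also those where $Q(v,t)$ is reducible. At the remaining points, the
numbers $\vartheta(v)^k$, $k<D$, are linearly independent over $\Q$, and hence
so are the $u_l(v)$.
\end{proof}

\subsection{The Diophantine conditions}

\begin{lemma}\label{LD}
Almost every $v\in(0,\infty)^\Pi$ is Diophantine.
\end{lemma}

\begin{proof}
Use the coordinates of \eqref{param}, restricted to a compact box, and fix all
of them except $\vx$. Fix also $C$ and $\vz$. For given $n$, there are
$O(n^{N-1})$ vectors $\vm$ with $\Sigma\vm=n$ that can be near ties for some
$\vx$ in the box.

Consider one such $\vm$. The condition that $\vy:=\vm-n\vx$ is bounded confines
$\vx$ to a ball of radius $O(1/n)$. On this ball the coefficients of the
$\delta_{ij}$ vary by $O(1/n)$. Hence $\vm\in\cN_{ij}(C)$ confines $\vy$ to a
bounded part of a fixed slab of width $O(1/n)$, and so confines $\vx$ to a set
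of measure $O(n^{-(N-1)}n^{-1})$. If also $\vm+\vz\in\cN_{kl}(C)$, with
$\{k,l\}\ne\{i,j\}$, then $\vy$ lies in a second such slab, at an angle to the
first that is bounded below. The measure is then $O(n^{-(N-1)}n^{-2})$.

Summing over $\vm$ and $n$, we see that both the cardinality of the set in (D1)
and the sum $\sum_{\vm\in\cN_{ij}(C)}(\Sigma\vm)^{-\eps}$ have finite integrals
over the box. They are thus finite almost everywhere, which gives (D1) and (D2).
Countably many boxes and values of $C$, $\vz$ and $\eps$ suffice.
\end{proof}

For algebraic votes we use Schmidt's subspace theorem \cite{Schmidt}: if
$L_1,\dots,L_m$ are linearly independent linear forms on $\R^m$ with algebraic
coefficients, and $\eps>0$, then the non-zero $\vz\in\Z^m$ with
$\prod_k|L_k(\vz)|\le\|\vz\|^{-\eps}$ lie in finitely many proper rational
subspaces.

\begin{theorem}\label{Talg}
Let $N\ge3$. If the votes satisfy \eqref{single} and are algebraic and
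non-resonant, then they are Diophantine. Hence the outcome is quasi-periodic.
\end{theorem}

\begin{proof}
The vector $\vx$ is a non-degenerate solution of \eqref{crit}, so $\vx$ and $G$
have algebraic entries. By non-resonance, no rational affine hyperplane is
parallel to $\vx$. Such a hyperplane therefore contains only finitely many
integer points within a given distance of the line $\R\vx$.

For (D1), consider the following $N+1$ linear forms in $(m_0,\vm)$:
\[
 m_0,\qquad \Sigma\vm,\qquad \vg_{ij}\cdot\vm+\delta_{ij}(0)m_0,\qquad
 \vg_{kl}\cdot\vm+\delta_{kl}(\vz)m_0,
\]
together with $\vu\cdot\vm$ for $N-3$ algebraic vectors $\vu$ that complete
$\vg_{ij},\vg_{kl}$ to a basis of $\{\vu:\vu\cdot\vx=0\}$. They are linearly
independent. If $m_0=1$ and $\vm$ is in the set in (D1), with $\Sigma\vm=n$,
then their product is $O(n\cdot n^{-2})=O(\|\vm\|^{-1})$. By the subspace
theorem, these $\vm$ lie in finitely many rational affine hyperplanes, so they
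are finitely many.

For (D2), let $0<\eps<1$. Suppose that two distinct points of $\cN_{ij}(C)$ have
sums in $[M/2,M]$ that differ by at most $M^{1-\eps}$. Their difference $\vz$
lies within a bounded distance of $\R\vx$, and $\vg_{ij}\cdot\vz=O(1/M)$. Take
the forms $\Sigma\vz$, $\vg_{ij}\cdot\vz$, and $N-2$ further forms vanishing at
$\vx$, chosen as above. Their product is $O(M^{-\eps})$, which is at most
$\|\vz\|^{-\eps/2}$ for large $M$. Hence $\vz$ belongs to a finite set that does
not depend on $M$. Since $\vg_{ij}\cdot\vz\ne0$, this is impossible for large
$M$. Thus $\cN_{ij}(C)$ has $O(M^\eps)$ points with sum in $[M/2,M]$, and (D2)
follows by summing over dyadic intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}\textup{(ii)} and \textup{(iii)}]
Part (ii) follows from Lemmas \ref{LNR} and \ref{LD} and Theorem~\ref{Tcrit}.
Part (iii) follows from Lemma~\ref{LNR} and Theorem~\ref{Talg}.
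\end{proof}

\section{An election that is not quasi-periodic}\label{Scounter}\noindent
We construct an election that stores a sign $\pm1$. The limiting system would
keep this sign for ever, but the error term in \eqref{expand} reverses it at a
sparse sequence of times. We first show how to make groups of parties take
turns.

\subsection{Scheduled elections}
Let the parties be divided into blocks $B_1,\dots,B_m$, and let some votes be
given. The \emph{scheduled election} proceeds in rounds $r=1,2,\dots$. In each
round the blocks get one seat each, in the order $B_1,\dots,B_m$, and the seat
of a block goes to one of its members with the largest reduced vote \eqref{W}.

\begin{lemma}\label{Lsched}
Suppose that there are $\nu_i>0$ such that, in the scheduled election,
$n_i=\nu_ir+O(1)$ throughout round $r$, uniformly over all ways of breaking
ties. Then we can add $m+1$ new parties, and further votes, so that Thiele's
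method proceeds in rounds of $2m+1$ seats, each consisting of a round of the
scheduled election followed by one seat to each new party.

Every $B_j$, and every new party alone, occurs among the added ballots. The
added votes lie in the field generated by the old votes and the $\nu_i$.
\end{lemma}

\begin{proof}
Regard each new party as a block. We argue by induction on the seats, assuming
that the election so far has run as stated. With the old votes alone, the
largest reduced vote in a block $B$ during round $r$ is
$\lambda_B/r+O(r^{-2})$, for a constant $\lambda_B\ge0$. We add only ballots
that are unions of blocks, which does not affect comparisons within a block.

Let $\omega$ and $\Omega$ be integers to be chosen, and
$\omega_j:=(m+1-j)\omega$. For each $j$ and each new party $\mathsf D$, add
$2\omega_j$ votes for $B_j\cup\{\mathsf D\}$; we call this ballot a link of
weight $\omega_j$. In round $r$ it contributes $\omega_j/r+\omega_j/(r(2r-1))$
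if neither of its two blocks has had its seat, $\omega_j/r$ if one of them has,
and less if both have. Let $\lambda_B'$ be $\lambda_B$ plus the total weight of
the links containing $B$, and add $\Omega-\lambda_B'$ votes for $B$.

If $B$ is still waiting for its seat in round $r$, its largest reduced vote is
now
\[
 \frac\Omega r+\frac{\omega_B}{r(2r-1)}+O(r^{-2}),
\]
where $\omega_B$ is the total weight of its links to other waiting blocks. If
$B$ has had its seat, the largest reduced vote is at most
\[
 \frac\Omega r-\frac{\Omega-\lambda_B'}{r(r+1)}+O(r^{-2}).
\]
The implicit constants do not depend on $\omega$ and $\Omega$.

When exactly $B_1,\dots,B_{j-1}$ have had their seats, we have
$\omega_{B_l}=(m+1)\omega_l$ for $l\ge j$, and $\omega_B\le m\omega_j$ for the
new blocks. Thus $\omega_{B_j}$ exceeds $\omega_B$ by at least $\omega$ for
every other waiting block $B$. For large $\omega$, the block $B_j$ therefore
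beats all other waiting blocks. Given $\omega$, a large $\Omega$ makes every
waiting block beat every block that has had its seat.
\end{proof}

\subsection{Proof of Theorem~\ref{Tcounter}}
We use ten parties in six blocks, in the order
\[
 \{\pF\},\quad\{\pX,\pY\},\quad\{\pP_1,\pQ_1\},\quad\{\pP_2,\pQ_2\},\quad
 \{\pP_3,\pQ_3\},\quad\{\pL\}.
\]
Let $\cP_j:=\{\pP_j\}$ and $\cQ_j:=\{\pQ_j\}$ for $j=1,3$, and let
$\cP_2:=\{\pP_2,\pL\}$ and $\cQ_2:=\{\pQ_2,\pF\}$. Whenever a choice is made in
round $r$, we have $n_\pF=r$ and $n_\pL=r-1$. At these times, put
\[
 s_j:=n_{\cP_j}-n_{\cQ_j},\qquad j=1,2,3.
\]
Initially $(s_1,s_2,s_3)=(0,-1,0)$. A seat to $\pP_j$ increases $s_j$ by $1$,
and a seat to $\pQ_j$ decreases it by $1$. Define
\[
 a:=\frac1{\sqrt2},\qquad c:=a+\frac12,\qquad
 \kappa:=\frac1a+1+\frac{1+c}{1-a},\qquad
 \eta:=\frac1\kappa\Bigl(\frac12+\frac{1+c}{1-a}\Bigr).
\]
Then $\kappa>9$ and $\eta<1<c$. The votes are as follows, where we first choose
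$\beta$ large and $\delta_0>0$ small, and then $H$ large, all three rational.
Votes listed twice for the same set are added.
\begin{itemize}
\item[(a)] $H$ votes for each of $\cP_j$ and $\cQ_j$, $j=1,2,3$.
\item[(b)] One vote for each of $\cP_j\cup\cQ_3$ and $\cQ_j\cup\cP_3$, $j=1,2$,
and $\delta_0$ votes for each of $\{\pP_2\}$ and $\{\pQ_2\}$.
\item[(c)] $a$ votes for $\{\pX\}$, $(1+c)(1-a)$ for $\{\pY\}$, $c^2$ for
$\{\pX,\pP_1\}$, and $c/2$ for $\{\pQ_1\}$.
\item[(d)] $\frac94(c-\eta)$ votes for each of $\{\pP_1,\pF\}$ and
$\{\pQ_1,\pL\}$.
\item[(e)] $8\beta+4$ votes for each of $\cP_1\cup\cQ_2$ and $\cQ_1\cup\cP_2$,
and $18\beta+\frac92$ votes for each of $\cP_1\cup\cP_2\cup\{\pP_3,\pQ_3\}$ and
$\cQ_1\cup\cQ_2\cup\{\pP_3,\pQ_3\}$.
\end{itemize}
We analyse the scheduled election with these votes.

\step{Step 1: the parties $\pX$ and $\pY$}
Suppose that $|s_1|\le1$ so far. When it is the turn of $\{\pX,\pY\}$ in round
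$r$, we have, with $t:=1+n_\pX$,
\[
 W_\pX-W_\pY=\frac at+\frac{c^2}{t+(r-1+s_1)/2}-\frac{(1+c)(1-a)}{r+1-t}.
\]
This is a decreasing function of $t\in(0,r+1)$. For $t=ar+u$ with $u$ bounded,
it equals $r^{-2}\bigl(\kappa(\eta-u)-s_1/2\bigr)+O(r^{-3})$. Hence its zero is
\begin{equation}\label{tr}
 t_r=ar+\eta-\frac{s_1}{2\kappa}+O(1/r),
\end{equation}
and $0.6<t_{r+1}-t_r<0.8$ for large $r$.

The seat goes to $\pX$ if $1+n_\pX<t_r$, and to $\pY$ if $1+n_\pX>t_r$. Thus
$\pX$ wins every round while $n_\pX$ lags behind the moving interval
$[t_r-1,t_r]$, and loses every round while $n_\pX$ is ahead of it. It cannot
jump over the interval, nor leave it. Hence, after the seat is given,
\begin{equation}\label{nX}
 t_r-1\le n_\pX\le t_r
\end{equation}
for all $r$ larger than an absolute constant. In particular, $n_\pX=ar+O(1)$,
with an absolute constant.

\step{Step 2: $|s_j|\le1$ at all times}
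Suppose that this holds so far, for $j=1,2,3$. By Step 1, the ballots (b)--(e)
contribute $O(r^{-2})$ to $W_{\pP_j}-W_{\pQ_j}$, with a constant independent of
$H$, because the terms of order $1/r$ cancel. The ballots (a) contribute
\[
 -\frac{Hs_j}{(1+n_{\cP_j})(1+n_{\cQ_j})}.
\]
If $H$ is large, a non-zero $s_j$ is therefore always put back to $0$ at the
next turn of its block. The claim follows by induction. In particular, the
hypothesis of Lemma~\ref{Lsched} holds, with all $\nu_i\in\{1,\frac12,a,1-a\}$.

\step{Step 3: the stored sign}
By Step 2, in an odd round $s_1$ changes from $0$ to $\pm1$, then $s_2$ returns
to $0$, and then $s_3$ changes from $0$ to $\pm1$. In an even round $s_1$
returns to $0$, then $s_2$ changes from $0$ to $\pm1$, and then $s_3$ returns to
$0$. For odd $r$, let $\zeta_r=\pm1$ be the new value of $s_1$.

When $s_3$ is chosen, $s_2=s_3=0$. All contributions to $W_{\pP_3}-W_{\pQ_3}$
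then cancel, except for those of $\cP_1\cup\cQ_3$ and $\cQ_1\cup\cP_3$, which
give it the sign of $s_1$. Thus $s_3$ becomes $\zeta_r$.

When $s_2$ is chosen in the next round, $s_1=s_2=0$, and only (b) contributes to
$W_{\pP_2}-W_{\pQ_2}$. The ballots $\cP_2\cup\cQ_3$ and $\cQ_2\cup\cP_3$ give a
term with the sign of $s_3$ and of exact order $r^{-2}$, and the rest is
$O(\delta_0r^{-2})$. For small $\delta_0$, also $s_2$ becomes $\zeta_r$.
Consequently, $s_2=\zeta_{r-2}$ and $s_3=0$ when $\zeta_r$ is chosen, for odd
$r\ge3$.

\step{Step 4: changes of the sign}
Consider the moment when $\zeta_r$ is chosen, and let
$\theta_r:=ar+\eta-n_\pX$. We have $n_{\pP_1}=n_{\pQ_1}=(r-1)/2$,
$n_{\cP_2}+n_{\cQ_2}=3r-2$ and $n_{\pP_3}+n_{\pQ_3}=r-1$. The ballots (a) and
(b) contribute nothing to $W_{\pP_1}-W_{\pQ_1}$. The contributions of (c), (d)
and (e) are, respectively,
\begin{gather*}
 \frac{c^2}{cr+\eta-\theta_r+\frac12}-\frac c{r+1}
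   =\frac{c-\eta+\theta_r-\frac12}{r^2}+O(r^{-3}),\\
 -\frac{9(c-\eta)}{9r^2-1}=-\frac{c-\eta}{r^2}+O(r^{-4}),\\
 s_2\Bigl(\frac{8\beta+4}{2r(2r-1)}-\frac{18\beta+\frac92}{(3r-1)(3r-2)}\Bigr)
   =\frac{s_2}{r^2}\Bigl(\frac12-\frac\beta r\Bigr)+O(\beta r^{-4}).
\end{gather*}
Also, \eqref{tr} holds with $s_1=0$ in odd rounds. Using \eqref{nX}, we find a
constant $C$, independent of $\beta$, such that for all large odd $r$ we have
$-C/r\le\theta_r\le1+C/r$ and
\begin{equation}\label{switch}
 \Bigl|r^2(W_{\pP_1}-W_{\pQ_1})
 -\Bigl(\theta_r-\frac12\Bigr)
 -\zeta_{r-2}\Bigl(\frac12-\frac\beta r\Bigr)\Bigr|\le\frac Cr.
\end{equation}
Take $\beta>4C$, and let $\phi_r\in[-\frac12,\frac12)$ be congruent to $ar+\eta$
modulo $1$. For large odd $r$, \eqref{switch} has three consequences.
\begin{enumerate}
\item If $|\phi_r|>2\beta/r$, then $2\beta/r<\theta_r<1-2\beta/r$, and
$\zeta_r=\zeta_{r-2}$.
\item If $\beta/(4r)\le\phi_r\le\beta/(2r)$, then $\theta_r=\phi_r$, and
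$\zeta_r=-1$.
\item If $\beta/(4r)\le-\phi_r\le\beta/(2r)$, then $\theta_r=1+\phi_r$, and
$\zeta_r=1$.
\end{enumerate}

\step{Step 5: conclusion}
Along the odd $r$, the sequence $\phi_r$ is an orbit of the rotation by
$2a=\sqrt2$. This number is badly approximable. Hence there is a $c_0>0$ such
that $k\sqrt2$ has distance at least $c_0/k$ from $\Z$, and any $k$ consecutive
points of an orbit meet every arc of length $1/(c_0k)$.

If $\beta$ is large, it follows that for every large $M$ some odd
$r\in[M,3M/2]$ has $\beta/(4M)\le\phi_r\le\beta/(3M)$. This $r$ satisfies (ii).
In the same way, (iii) occurs infinitely often. Thus $\zeta_r$ changes sign at
infinitely many times $r_1<r_2<\dotsb$. By (i), for large $l$ the number
$a(r_{l+1}-r_l)$ is within $4\beta/r_l$ of an integer, and hence
\[
 r_{l+1}-r_l\ge\frac{c_0}{2\beta}\,r_l.
\]
If the averages of $\zeta_1,\zeta_3,\dots,\zeta_{2k+1}$ had a limit, this
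inequality would force the averages over the odd $r\in[r_l,r_{l+1})$ to have the
same limit. But the latter are alternately $1$ and $-1$. Hence
$\{k:\zeta_{2k+1}=1\}$ has no density.

Finally, apply Lemma~\ref{Lsched} with $m=6$. It gives an election with
$10+7=17$ parties and votes in $\Q(\sqrt2)$, and \eqref{single} holds. A round
has $13$ seats, so seat $26k+3$ is the seat of $\{\pP_1,\pQ_1\}$ in round
$2k+1$. It goes to $\pP_1$ exactly when $\zeta_{2k+1}=1$. \qed

\section{Examples and further results}\label{Sexamples}\noindent
For the classical party list methods, Janson \cite{J14} found the asymptotic
distribution of the deviations from proportionality. For Thiele's method we
obtain the following.

\begin{theorem}
For the votes in Theorem~\ref{Tcrit}, the measures
$\frac1M\sum_{n\le M}\delta_{\vn(n)-n\vx}$ converge weakly to the uniform
distribution on a finite union of $(N-1)$-dimensional polytopes.
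\end{theorem}

\begin{proof}
Equation \eqref{yPhi} holds for a set of $n$ of density one. By the proof of
Corollary~\ref{Cspec}, the points $S^n\xi$ are equidistributed in a union of
components of $\TT$. The map $\Phi$ is continuous almost everywhere, and it
carries the uniform measure there to the uniform measure on one of the sets in
that corollary.
\end{proof}

\begin{remark}\label{Racute}
For distinct $i,j,k$, the product $\langle b_j-b_i,b_k-b_i\rangle$ is the sum of
$w_\gs$ over the sets $\gs$ that separate $i$ from both $j$ and $k$, and is thus
positive. For $N=3$ the triangle is therefore acute. In the non-resonant case,
the theorem from \cite{ANSTW} quoted in the introduction then gives $\ell=1$, so
the rounding rule has period $1$.

For $N=4$ this argument fails. Give one vote to each of $\{1,2\}$, $\{2,3\}$,
$\{3,4\}$ and $\{4,1\}$, and the same small number of votes to every other set.
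Then $b_1-b_2+b_3-b_4$ is short, so the tetrahedron is close to a flat square
and has dihedral angles close to $\pi$. The same holds for all nearby votes.
\end{remark}

\begin{remark}
Suppose that $\vx$ is rational and that ties are broken by a fixed order of the
parties. By Theorem~\ref{Tmain}(i), $\vy_n$ takes finitely many values. For each
value, $W_i-W_j$ is a rational function of $n$, whose sign is eventually
constant. Thus $\vy_{n+1}$ is eventually a function of $\vy_n$. Under such a tie
rule, the seat sequence is therefore eventually periodic if and only if $\vx$ is
rational.
\end{remark}

\begin{example}
Let there be three parties $A,B,C$, and one vote for each of $A$, $B$, $C$, $AB$
and $AC$. Then $x_A=1/\sqrt5$ and $x_B=x_C=(5-\sqrt5)/10$. Janson and \"Oberg
\cite[Problem 12.12]{JO} asked for an explicit description of the seats of $A$.
These votes are resonant, but they can be treated directly. We show that if $A$
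loses all ties, then, for every $n\ge1$,
\begin{equation}\label{golden}
 \text{seat $n$ goes to $A$}\iff\dist\bigl(nx_B+\tfrac15,\Z\bigr)>x_B.
\end{equation}

Suppose that $n_B=n_C$, and let $u:=n_A+1$ and $w:=n_B+1$. Then
\[
 W_B-W_A=W_C-W_A=\frac1w-\frac1u-\frac1{u+w-1},
\]
which has the sign of the integer $\Delta:=u^2-uw-w^2-u+w$. If $B$ is elected,
then $W_C-W_A$ increases to $1/w-1/u-1/(u+w)>0$, and $W_C>W_B$, so $C$ gets the
next seat. The same holds with $B$ and $C$ interchanged. Thus the seats of $B$
and $C$ come in consecutive pairs.

With $\varphi:=(1+\sqrt5)/2$, we have
\begin{equation}\label{factor}
 \Delta+\tfrac15=\bigl(u-\tfrac35-\varphi(w-\tfrac15)\bigr)
 \bigl(u-\tfrac35+\varphi^{-1}(w-\tfrac15)\bigr).
\end{equation}
The second factor is positive. Since $\Delta$ is an integer, $\Delta<0$ if and
only if the first factor is negative. Hence the $k$th pair is preceded by
exactly $\lceil\varphi(k-\frac15)-\frac25\rceil$ seats to $A$, and it ends with
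seat $\lceil(2+\varphi)(k-\frac15)\rceil$. Its two seats are thus the integers
within distance $1$ of $(2+\varphi)(k-\frac15)$. Since $2+\varphi=1/x_B$, this
proves \eqref{golden}.

If $A$ wins a tie instead, then \eqref{factor} shows that a pair and the
following seat of $A$ merely change places. Such ties occur when $\Delta=0$,
which is the Pell-type equation $(5u-3)^2-(5u-3)(5w-1)-(5w-1)^2=5$.
Consequently, for any way of breaking ties, \eqref{golden} holds for all but
$O(\log M)$ of the first $M$ seats.
\end{example}

\begin{thebibliography}{99}

\bibitem{ANST}
R.~Adler, T.~Nowicki, G.~\'Swirszcz and C.~Tresser,
Convex dynamics with constant input,
\emph{Ergodic Theory Dynam. Systems} \textbf{30} (2010), 957--972.

\bibitem{ANSTW}
R.~Adler, T.~Nowicki, G.~\'Swirszcz, C.~Tresser and S.~Winograd,
Error diffusion on acute simplices: invariant tiles,
\emph{Israel J. Math.} \textbf{221} (2017), 445--469.

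\bibitem{BCCSY}
V.~Berth\'e, O.~Carton, N.~Chevallier, W.~Steiner and R.~Yassawi,
A dynamical view of Tijdeman's solution of the chairman assignment problem,
preprint, 2024.

\bibitem{CJO}
J.-P.~Conze, S.~Janson and A.~\"Oberg,
Frege's election method: discrepancy, invariant polygons and Farey geometry,
preprint, 2026: \texttt{arXiv:2611.13996}.

\bibitem{GT}
C.~S.~G\"unt\"urk and N.~T.~Thao,
Ergodic dynamics in sigma-delta quantization: tiling invariant sets and spectral
analysis of error,
\emph{Adv. in Appl. Math.} \textbf{34} (2005), 523--560.

\bibitem{J14}
S.~Janson,
Asymptotic bias of some election methods,
\emph{Ann. Oper. Res.} \textbf{215} (2014), 89--136.

\bibitem{J16}
S.~Janson,
Phragm\'en's and Thiele's election methods,
preprint, 2016: \texttt{arXiv:1611.08826}.

\bibitem{JO}
S.~Janson and A.~\"Oberg,
A piecewise contractive dynamical system and election methods,
preprint, 2017: \texttt{arXiv:1709.06398v1}.

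\bibitem{Schmidt}
W.~M.~Schmidt,
\emph{Diophantine Approximation},
Lecture Notes in Math. \textbf{785}, Springer, Berlin, 1980.

\bibitem{Serre}
J.-P.~Serre,
\emph{Topics in Galois Theory},
2nd ed., A K Peters, Wellesley, 2008.

\bibitem{Thiele}
T.~N.~Thiele,
Om Flerfoldsvalg,
\emph{Oversigt over det Kongelige Danske Videnskabernes Selskabs Forhandlinger}
1895, 415--441.

\bibitem{Var}
A.~Varchenko,
Critical points of the product of powers of linear functions and families of
bases of singular vectors,
\emph{Compositio Math.} \textbf{97} (1995), 385--401.

\bibitem{Veech}
W.~A.~Veech,
Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl
theorem mod 2,
\emph{Trans. Amer. Math. Soc.} \textbf{140} (1969), 1--33.

\bibitem{Volk}
D.~Volk,
Attractors of piecewise translation maps,
preprint, 2017: \texttt{arXiv:1708.03780}.

\end{thebibliography}
\end{document}
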